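\documentclass[10pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ad}{\mathbb{A}_K}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\rfr}{\mathfrak{r}}
\newcommand{\tfr}{\mathfrak{t}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\type}{\mathbf{A}_3+\mathbf{A}_1}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
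\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Adelic volumes and Manin's conjecture]
{Adelic volumes and Manin's conjecture for nonsplit quartic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11D45 (11G35, 14G05)}

\begin{abstract}
  We give a short proof of the theorem of Derenthal and Pieropan that the
  nonsplit quartic del Pezzo surfaces of type $\type$ over number fields
  satisfy Manin's conjecture, and we reduce the error term to
  $O(B(\log B)^3)$. The rational points on each conic of a pencil are counted
  by tiling the adeles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Manin's conjecture}

Let $K$ be a number field of degree $d$, and let $a \in \OO_K$ be a
nonsquare. The equations
\begin{equation}\label{eq:surface}
  x_0x_4+x_1^2-ax_3^2=x_2x_3-x_4^2=0
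\end{equation}
define a quartic del Pezzo surface $S=S_a \subset \PP^4_K$ with singularities
$\type$, which becomes split over $K'=K(\sqrt a)$. We write $U$ for the open
subset obtained by removing its lines and $H$ for the exponential Weil height
on $\PP^4(K)$. According to the conjecture of Manin \cite{FMT89}, the counting
function
\begin{equation*}
  N_{U,H}(B) \coloneqq |\{\mathbf{x} \in U(K) : H(\mathbf{x}) \le B\}|
\end{equation*}
should grow like a constant times $B(\log B)^4$, because the minimal
desingularization $\tS$ of $S$ has Picard number $5$. A value for the constant
is predicted by Peyre \cite[Formule empirique~5.1]{Pey03}. Two methods have
been brought to bear on these surfaces.

\subsection{Torsors}

The split surface of type $\type$ was treated with universal torsors by
Derenthal \cite{Der09} over $\QQ$, by Derenthal and Frei \cite{DF14} over
imaginary quadratic fields, and by Frei and Pieropan \cite{FP16} over all
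number fields. For the nonsplit surfaces \eqref{eq:surface}, Derenthal and
Pieropan \cite[Theorem~1.1]{DP20} proved the conjecture with the error term
$O(B(\log B)^{4-1/d+\epsilon})$. Their proof constructs integral models of
split torsors, their twists, and a fundamental domain for the action of the
units. It then counts lattice points in an o-minimal structure and applies
Perron's formula to a Hecke $L$-function. Bernert, Derenthal, Ortmann and
Wilsch \cite{BDOW26} point out that a truncation of the torsor variables would
shorten some of the estimates in arguments of this kind.

\subsection{Group actions}

Derenthal and Loughran \cite[\S 5]{DL10} observed that the split surface is an
equivariant compactification of $\GG_a \rtimes \GG_m$, and the same is true of
$S$. Tanimoto and Tschinkel \cite{TT12} and Wang \cite{Wan23} proved Manin's
conjecture for classes of split compactifications of this group over $\QQ$.
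Recently, Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem~1]{TTT26}
obtained the conjectured asymptotic, without an error term, for smooth
equivariant compactifications of connected solvable groups with strict normal
crossings boundary over any number field. This includes $\tS$. Their argument
uses automorphic characters of tori and an $L^2$-estimate for averages on the
adelic quotient of the unipotent radical.

\subsection{Our result}

We prove the theorem of Derenthal and Pieropan, with a smaller error term,
using neither torsors nor harmonic analysis. The count rests on Minkowski's
theorem on successive minima and Weber's estimate for the number of ideals of
bounded norm. Units and ideal classes do not appear in it, and the primes
dividing $2a$ need attention only when the constant is made explicit. Standard
notation is collected in Section~\ref{sec:notation}.

\begin{theorem}\label{thm:main}
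  For every number field $K$, every nonsquare $a \in \OO_K$ and all $B \ge 3$,
  \begin{equation*}
    N_{U,H}(B) = c_{S,H}B(\log B)^4+O_{a,K}(B(\log B)^3),
    \qquad
    c_{S,H} \coloneqq \frac{1}{1728}\cdot\frac{\rho_K^5}{|\Delta_K|}
    \prod_{v}\omega_v(S),
  \end{equation*}
  where the finite places are ordered by norm and the factors are as follows.
  At an archimedean place $v$, the factor $\omega_v(S)$ is $3/2$ (if $v$ is
  real) or $12/\pi$ (if $v$ is complex) times the Lebesgue volume of the set of
  $(y_5,y_6,y_7) \in K_v^3$ with
  \begin{equation}\label{eq:N_v}
    \max\{|y_6(ay_6^2-y_7^2)|_v,|y_5y_6y_7|_v,|y_5^3|_v,
    |y_5y_6^2|_v,|y_5^2y_6|_v\} \le 1.
  \end{equation}
  At a prime ideal $\p$, with $q=\N\p$ and $e=\floor{v_\p(a)/2}$,
  \begin{align*}
    \omega_\p(S) &\coloneqq \Bigl(1-\frac1q\Bigr)^5
    \Bigl(1+\frac{5+r_a(\p)}{q}+\frac1{q^2}\Bigr),\\
    r_a(\p) &\coloneqq
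    \begin{cases}
      1-q^{-e}(1+q^{-1}), & v_\p(a) \text{ odd},\\
      1-q^{-e}(2-s_a(\p)), & v_\p(a) \text{ even},
    \end{cases}\\
    s_a(\p) &\coloneqq \Bigl(1-\frac1q\Bigr)\sum_{k=0}^{v_\p(4)-1}
    \frac{\eta_\p(k+1)}{q^k}+\frac{\eta_\p(v_\p(4)+1)}{q^{v_\p(4)}},
  \end{align*}
  where $\eta_\p(l)$ is the number of square roots of $a/\pi_\p^{2e}$ modulo
  $\p^l$. The main term is the one predicted by Manin and Peyre.
\end{theorem}

This is the constant of \cite[Theorem~1.1]{DP20}, with its three cases of even
$v_\p(a)$ combined. Indeed, for $\p \nmid 2$, the number $s_a(\p)-1$ is the
Legendre symbol of $a/\pi_\p^{2e}$; in particular, $r_a(\p)=(\frac a\p)$ for
$\p \nmid 2a$. For $\p \mid 2$, the function $\eta(\p^{2e+l};a)$ used there
counts the $\rho$ modulo $\p^{e+l}$ with $v_\p(\rho)=e$ and
$\rho^2 \equiv a \pmod{\p^{2e+l}}$, and dividing $\rho$ by $\pi_\p^e$ shows
that it equals $\eta_\p(l)$.

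\subsection{Strategy of proof}

In Section~\ref{sec:heights}, we identify $U(K)$ with the set of pairs
$(x,t) \in K \times K^\times$. For fixed $t$, we compare the number of
$x \in K$ with $H(x,t) \le B$ to the volume of the set of adeles $x$ satisfying
the same inequality. The point of the proof is that this comparison is almost
free. If $\rfr^2$ is the largest square dividing the numerator of $t$, then the
finite part of the height is invariant under translation of $x$ by $\rfr^{-1}$.
Hence $\Ad/K$ has a fundamental domain on whose translates the height varies
only by a factor $1+O(\N\rfr^{-1/d})$; see Section~\ref{sec:first}. For most
points, $\N\rfr$ is large, and summing this relative error saves a factor
$\log B$.

It remains to sum the volumes over $t$. Their finite parts form a
multiplicative function, which we factor in Section~\ref{sec:arithmetic} into
an absolutely convergent part and a sum over six unrestricted ideals
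$\afr_1,\dots,\afr_6$. In Section~\ref{sec:remaining}, the sums over $t$,
$\afr_3$ and $\afr_6$ give the archimedean densities, and the other four give
the volume of a polytope. Section~\ref{sec:constant} identifies the constant.

Several ingredients have precedents. Thickening lattice points to tiles goes
back to Gauss; see \cite{EM93} for its use with group actions. The sum over $t$
of adelic volumes corresponds to the contribution of the one-dimensional
representations in \cite[\S 2]{TT12}. It is also the intermediate object in
\cite{TTT26}, where equidistribution in the unipotent direction is likewise
drawn from primes at which a point meets the boundary. The ideal $\rfr$ takes
the place of their $L^2$-argument. Extracting one zeta factor for each boundary
divisor is standard \cite{BT98,CLT02,TTT26}. Our chart is the one used for the
local densities in \cite[\S 8.2]{DP20}, and the $\afr_i$ are numbered like the
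torsor coordinates there. No result of \cite{DP20} or \cite{TTT26} is used.

\subsection{Notation}\label{sec:notation}

Ideals are nonzero, and integral unless called fractional. We write $\N$ for
the absolute norm, $\Delta_K$ for the discriminant, $\Ad$ for the adeles, and
$\pi_\p$ for a uniformizer of the valuation ring $\OO_\p \subset K_\p$. The
absolute values $|\cdot|_v$ are normalized by $|\pi_\p|_\p=\N\p^{-1}$, by
$|z|_v=|z|$ for real $v$, and by $|z|_v=|z|^2$ for complex $v$. The height is
$H(x_0:\dots:x_4)=\prod_v\max_i|x_i|_v$. For $z$ in
$K_\infty=\prod_{v \mid \infty}K_v$, put
\begin{equation*}
  |z|_\infty \coloneqq \prod_{v \mid \infty}|z_v|_v,\qquad
  \|z\| \coloneqq \max_{v \mid \infty}|z_v|.
\end{equation*}

On $K_v$, we use the Lebesgue measure if $v$ is real, twice the Lebesgue
measure if $v$ is complex, and the Haar measure with $\vol(\OO_\p)=1$ if
$v=\p$. On $K_\infty$ and on $\Ad$, we use $|\Delta_K|^{-1/2}$ times the
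product measure. A fractional ideal $\bfr$ is then a lattice of covolume
$\N\bfr$ in $K_\infty$. Implied constants depend at most on $K$ and $a$.

With the usual invariants of $K$, let
\begin{equation*}
  \rho_K \coloneqq \frac{2^{r_1}(2\pi)^{r_2}h_KR_K}{|\mu_K|\,|\Delta_K|^{1/2}}
  =\operatorname*{Res}_{s=1}\zeta_K(s).
\end{equation*}
Weber's estimate \cite[Chapter~VI, \S 3]{Lan94}, which we apply to both $K$ and
$K'$, states that
\begin{equation}\label{eq:weber}
  |\{\afr : \N\afr \le z\}| = \rho_Kz+O(z^{1-1/d}) \qquad (z \ge 1).
\end{equation}
Let $\chi(\p)$ be $1$, $-1$ or $0$ according as $\p$ is split, inert or
ramified in $K'$. Let $\theta(\afr)$ be the number of ideals of $\OO_{K'}$ of
relative norm $\afr$. This function is multiplicative, with
$\sum_{k \ge 0}\theta(\p^k)X^k=(1-X)^{-1}(1-\chi(\p)X)^{-1}$.

\section{The surfaces and their heights}\label{sec:heights}

The hyperplane section $S \cap \{x_4=0\}$ consists of the line
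$\{x_1=x_3=x_4=0\}$ and the two conjugate lines
$\{x_1\pm\sqrt a\,x_3=x_2=x_4=0\}$. Its complement is isomorphic to
$\mathbb{A}^1 \times \GG_m$ via
\begin{equation*}
  (x,t) \mapsto (at^2-x^2:x:t^{-1}:t:1).
\end{equation*}
No line meets this complement: on such a line, $t$, $t^{-1}$, $x$ and
$at^2-x^2$ would all be affine linear in a parameter, so $t$ and $x$ would be
constant. Thus $U(K)=K \times K^\times$, and
\begin{equation*}
  H(x,t)=\prod_vH_v(x,t),\qquad
  H_v(x,t) \coloneqq \max\{|x^2-at^2|_v,|x|_v,|t|_v,|t|_v^{-1}\} \ge 1.
\end{equation*}
The same formula defines $H(x,t)$ for $x \in \Ad$ and $t \in K^\times$. At a
finite place, $|x|_\p>\max\{|t|_\p,1\}$ implies $|x^2-at^2|_\p=|x|_\p^2$, so
\begin{equation}\label{eq:H_p}
  H_\p(x,t)=\max\{|x^2-at^2|_\p,|t|_\p,|t|_\p^{-1}\}.
\end{equation}
We also define
\begin{equation}\label{eq:h_v}
  h_v(x,t) \coloneqq |t|_vH_v(x,t)=\max\{|t(x^2-at^2)|_v,|tx|_v,|t|_v^2,1\},
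\end{equation}
the products $H_\infty=\prod_{v \mid \infty}H_v$ and
$h=\prod_{v \mid \infty}h_v$, and the integrals
\begin{equation*}
  \tau_v \coloneqq \int_{K_v^2}\frac{\dd x\dd t}{h_v(x,t)},\qquad
  \tau_\infty \coloneqq \int_{K_\infty^2}\frac{\dd x\dd t}{h(x,t)}
  =\frac{1}{|\Delta_K|}\prod_{v \mid \infty}\tau_v.
\end{equation*}

The group $\GG_a \rtimes \GG_m$ acts by $(x,t) \mapsto (ux+b,ut)$. The effect
of the translations on the height is as follows.

\begin{lemma}\label{lem:translation}
  For $x,b \in K_\infty$ and $t \in K_\infty^\times$, we have
  \begin{equation*}
    H_\infty(x+b,t) \le (1+\|b\|)^{2d}H_\infty(x,t).
  \end{equation*}
  For $x,b \in K_\p$ and $t \in K_\p^\times$ with
  $|b|_\p^2 \le \max\{1,|t|_\p^{-1}\}$, we have $H_\p(x+b,t)=H_\p(x,t)$.
\end{lemma}

\begin{proof}
  The translation adds $2bx+b^2$ to $x^2-at^2$, so the first claim follows from
  the triangle inequality at each $v \mid \infty$. For the second claim, by
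  \eqref{eq:H_p} and symmetry, it suffices to show that $|bx|_\p$ and
  $|b|_\p^2$ are at most $H_\p(x,t)$. If $|t|_\p \ge 1$, this holds because
  $|b|_\p \le 1$. If $|t|_\p<1$, it holds because both
  $|b|_\p^2 \le |t|_\p^{-1}$ and $|x|_\p^2 \le \max\{|x^2-at^2|_\p,1\}$ are at
  most $H_\p(x,t)$.
\end{proof}

\begin{lemma}\label{lem:convergence}
  For $s \ge 7/8$ and $|\sigma| \le 1/8$, the function
  $h(x,t)^{-s}|t|_\infty^\sigma$ is integrable on $K_\infty^2$.
\end{lemma}

\begin{proof}
  We may work at a single place $v \mid \infty$. Let $R \ge 1$. If
  $h_v(x,t) \le R$, then $|t|_v \le R^{1/2}$. If also $h_v(x',t) \le R$, then
  $|x-x'|_v|x+x'|_v \ll R/|t|_v$. So for given $t$, the possible $x$ lie in two
  balls of volume $\ll (R/|t|_v)^{1/2}$. Therefore, the integral of
  $|t|_v^\sigma$ over $\{h_v \le R\}$ is $\ll R^{3/4+\sigma/2} \le R^{13/16}$.
  Since $h_v \ge 1$ and $s>13/16$, a dyadic decomposition gives the result.
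\end{proof}

\section{Arithmetic functions}\label{sec:arithmetic}

Let $\p$ be a prime ideal of norm $q$. For $j \in \ZZ$, let
\begin{equation*}
  \mu_\p(j) \coloneqq \vol\{y \in K_\p : |y^2-a|_\p \le q^j\}.
\end{equation*}
Two elements $y,y'$ of this set satisfy $|y-y'|_\p|y+y'|_\p \le q^j$, so
$\mu_\p(j) \le 2q^{\floor{j/2}}$. Moreover, by $|a|_\p \le 1$ and by Hensel's
lemma, respectively,
\begin{equation}\label{eq:mu}
  \mu_\p(j)=
  \begin{cases}
    q^{\floor{j/2}}, & j \ge 0,\\
    (1+\chi(\p))q^j, & j<0,\ \p \nmid 2a.
  \end{cases}
\end{equation}
If $v_\p(t)=n$ and $m \in \ZZ$, then \eqref{eq:H_p} and the substitution $x=ty$
give
\begin{equation}\label{eq:sublevel}
  \vol\{x \in K_\p : H_\p(x,t) \le q^m\}=
  \begin{cases}
    q^{-n}\mu_\p(m+2n), & m \ge |n|,\\
    0, & m<|n|.
  \end{cases}
\end{equation}
Hence $f_\p(m,n) \coloneqq \vol\{x \in K_\p : H_\p(x,t)=q^m\}$ depends on $t$
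only through $n$, and
\begin{equation}\label{eq:f_bound}
  f_\p(0,0)=1,\qquad 0 \le f_\p(m,n) \le 2q^{\floor{m/2}}.
\end{equation}
We form the following power series in $X$ over $\RR[Y^{\pm1},Z]$:
\begin{align*}
  F_\p &\coloneqq \sum_{m \ge |n|}f_\p(m,n)X^mY^nZ^{\max\{0,\floor{n/2}\}},\\
  G_\p &\coloneqq F_\p\cdot(1-XY^{-1})(1-\chi(\p)XY^{-1})(1-qX^2Y)(1-qX^2)\\
  &\qquad\quad\cdot(1-qX^2Y^2Z)(1-qX^2Y^{-1})(1-XY).
\end{align*}
For ideals $\mfr,\rfr$ and a fractional ideal $\tfr$, let $f(\mfr,\tfr,\rfr)$
be the product over all $\p$ of the coefficients of
$X^{v_\p(\mfr)}Y^{v_\p(\tfr)}Z^{v_\p(\rfr)}$ in $F_\p$. Define
$g(\mfr,\tfr,\rfr)$ in the same way from $G_\p$. For given $\mfr$, both
functions vanish for all but finitely many $(\tfr,\rfr)$. Since $|n| \le m$ in
every monomial $X^mY^nZ^k$ that occurs,
\begin{equation}\label{eq:support}
  g(\mfr,\tfr,\rfr) \ne 0 \quad\Longrightarrow\quad
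  \N\mfr^{-1} \le \N\tfr \le \N\mfr.
\end{equation}

\begin{lemma}\label{lem:g}
  We have
  \begin{equation*}
    \sum_{\mfr,\tfr,\rfr}\frac{|g(\mfr,\tfr,\rfr)|}{\N\mfr^{7/8}}<\infty,\qquad
    \sum_{\mfr,\tfr,\rfr}\frac{g(\mfr,\tfr,\rfr)}{\N\mfr}
    =\prod_\p\Bigl(1-\frac1{\N\p}\Bigr)^5
    \Bigl(1-\frac{\chi(\p)}{\N\p}\Bigr)\tau_\p.
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $c_m$ be the sum of the absolute values of the coefficients of $G_\p$ in
  degree $m$ with respect to $X$. For $F_\p$, the corresponding sum is at most
  $2(2m+1)q^{\floor{m/2}}$ by \eqref{eq:f_bound}, and each of the seven factors
  at most doubles this bound. So $c_0=1$ and $c_m \ll mq^{\floor{m/2}}$ for
  $m \ge 1$. In particular, $\sum_m c_mq^{-7m/8}$ converges for every $\p$.

  For $\p \nmid 2a$ and $\chi=\chi(\p)$, we read off from \eqref{eq:mu} and
  \eqref{eq:sublevel} that
  \begin{align*}
    F_\p={}&1+\bigl(Y+(1+\chi)Y^{-1}\bigr)X\\
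    &+\bigl(qY^2Z+(q-1)(Y+1)+(q-1-\chi)Y^{-1}+(1+\chi)Y^{-2}\bigr)X^2+\cdots.
  \end{align*}
  The seven factors cancel the linear term and the part
  $q(Y^2Z+Y+1+Y^{-1})X^2$ of the quadratic term. Thus $c_1=0$ and $c_2 \ll 1$,
  whence
  \begin{equation*}
    \sum_{m \ge 1}c_mq^{-7m/8}
    \ll q^{-7/4}+q^{-13/8}+\sum_{m \ge 4}mq^{-3m/8} \ll q^{-3/2}.
  \end{equation*}
  This proves the first claim and shows that the second sum is
  $\prod_\p G_\p(q^{-1},1,1)$. Each set $\{v_\p(t)=n\}$ has measure $1-q^{-1}$
  with respect to $\mathrm{d}t/|t|_\p$, so
  \begin{equation}\label{eq:tau_F}
    \tau_\p=(1-q^{-1})F_\p(q^{-1},1,1).
  \end{equation}
  Therefore, $G_\p(q^{-1},1,1)=(1-q^{-1})^5(1-\chi(\p)q^{-1})\tau_\p$ for all
  $\p$.
\end{proof}

\section{The first summation}\label{sec:first}

Here we replace the sum over $x$ by a volume, and we expand this volume by
means of the function $g$.

\subsection{The fundamental domain}

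We need the following well-known fact.

\begin{lemma}\label{lem:lattice}
  There is a constant $C>0$, depending only on $K$, with the following
  property. Let $\bfr$ be a fractional ideal, let $y \in K_\infty^\times$, and
  let $\delta^d=|y|_\infty\N\bfr$ be the covolume of the lattice $y\bfr$. Then
  $\|z\| \ge \delta$ for all nonzero $z \in y\bfr$, and $y\bfr$ has a
  measurable fundamental domain contained in $\{\|z\| \le C\delta\}$.
\end{lemma}

\begin{proof}
  A nonzero $z \in y\bfr$ satisfies $\|z\|^d \ge |z|_\infty \ge \delta^d$. So
  the $d$ successive minima are at least $\delta$. Their product is
  $\ll \delta^d$ by Minkowski's second theorem, hence each of them is
  $\ll \delta$. The parallelepiped spanned by $d$ independent lattice vectors
  of length $\ll \delta$ contains a fundamental domain.
\end{proof}

\subsection{Passage to adelic volumes}

For $t \in K^\times$ and an ideal $\rfr$, put
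\begin{equation*}
  \rfr(t) \coloneqq \prod_\p\p^{\max\{0,\floor{v_\p(t)/2}\}},\qquad
  \lambda(\rfr) \coloneqq (1+C\N\rfr^{-1/d})^{2d}.
\end{equation*}
Then $1 \le \lambda(\rfr) \le \lambda_0 \coloneqq (1+C)^{2d}$ and
$\lambda(\rfr)^{\pm1}=1+O(\N\rfr^{-1/d})$.

\begin{prop}\label{prop:tiling}
  We have $V^-(B) \le N_{U,H}(B) \le V^+(B)$, where
  \begin{equation*}
    V^\pm(B) \coloneqq \sum_{t \in K^\times}
    \vol\{x \in \Ad : H(x,t) \le \lambda(\rfr(t))^{\pm1}B\}.
  \end{equation*}
\end{prop}

\begin{proof}
  Fix $t$ and write $\rfr=\rfr(t)$. Let $D_\infty$ be a fundamental domain for
  the lattice $\rfr^{-1}$ as in Lemma~\ref{lem:lattice}. By the Chinese
  remainder theorem,
  \begin{equation*}
    D \coloneqq D_\infty \times \prod_\p\rfr^{-1}\OO_\p
  \end{equation*}
  is a fundamental domain for $K$ in $\Ad$, and its volume is
  $\N\rfr^{-1}\cdot\N\rfr=1$. Every $b \in D$ satisfies
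  $\|b_\infty\| \le C\N\rfr^{-1/d}$ and
  $|b_\p|_\p^2 \le \max\{1,|t|_\p^{-1}\}$ for all $\p$.
  Lemma~\ref{lem:translation}, applied to $b$ and $-b$, gives
  \begin{equation*}
    \lambda(\rfr)^{-1}H(x,t) \le H(x+b,t) \le \lambda(\rfr)H(x,t).
  \end{equation*}
  Consider the union of the disjoint tiles $x+D$ over all $x \in K$ with
  $H(x,t) \le B$. It contains $\{H(\cdot,t) \le \lambda(\rfr)^{-1}B\}$ and is
  contained in $\{H(\cdot,t) \le \lambda(\rfr)B\}$. Now compare volumes and sum
  over $t$.
\end{proof}

\subsection{Completion of the first summation}

For a fractional ideal $\bfr$ and $T>0$, let
\begin{equation*}
  \Psi(\bfr,T) \coloneqq \frac{\N\bfr}{T}\sum_{0 \ne t \in \bfr}\sum_{\afr_3}
  \N\afr_3\cdot\vol\{x \in K_\infty : h(x,t)\,\N\afr_3^2 \le T\}.
\end{equation*}

\begin{prop}\label{prop:ideals}
  We have
  \begin{equation*}
    V^\pm(B)=B\sum_{\mfr,\tfr,\rfr}\frac{g(\mfr,\tfr,\rfr)}{\N\mfr}
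    M^\pm(\mfr,\tfr,\rfr),
  \end{equation*}
  where
  \begin{equation*}
    M^\pm(\mfr,\tfr,\rfr) \coloneqq
    \sum_{\substack{\afr_1,\afr_2,\afr_4,\afr_5\\\N\afr_i \le \lambda_0B}}
    \frac{\theta(\afr_1)}{\N(\afr_1\afr_2\afr_4\afr_5)}\,
    \lambda(\rfr\afr_4)^{\pm1}\Psi(\bfr,T)
  \end{equation*}
  with
  \begin{equation}\label{eq:b_T}
    \bfr=\tfr\afr_1^{-1}\afr_2\afr_4^2\afr_5^{-1},\qquad
    T=\frac{\lambda(\rfr\afr_4)^{\pm1}B}
    {\N(\mfr\tfr^{-1}\afr_1^2\afr_2\afr_5^3)}.
  \end{equation}
\end{prop}

\begin{proof}
  Sort the adeles $x$ by the ideal $\mfr$ such that
  $H_\p(x,t)=\N\p^{v_\p(\mfr)}$ for all $\p$. This gives
  $V^\pm(B)=\sum_{\mfr,\tfr,\rfr}f(\mfr,\tfr,\rfr)W(\mfr,\tfr,\rfr)$ with
  \begin{equation*}
    W(\mfr,\tfr,\rfr) \coloneqq \sum_{\substack{t \in K^\times\\t\OO_K=\tfr}}
    \vol\{x \in K_\infty : H_\infty(x,t)\,\N\mfr \le \lambda(\rfr)^{\pm1}B\}.
  \end{equation*}
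  The inequality bounds $\|x\|$ and $\|t\|$ and forces $\N\mfr \le \lambda_0B$,
  so all sums in this proof are finite. We recover $F_\p$ from $G_\p$ by
  expanding the inverses of the seven factors. The first two produce an ideal
  $\afr_1$ of weight $\theta(\afr_1)$, and the others produce
  $\afr_2,\dots,\afr_6$ in this order. Thus $V^\pm(B)$ is the sum over
  $\mfr,\tfr,\rfr$ of $g(\mfr,\tfr,\rfr)$ times
  \begin{equation*}
    \sum_{\afr_1,\dots,\afr_6}\theta(\afr_1)\,\N(\afr_2\afr_3\afr_4\afr_5)\,
    W(\mfr\afr_1\afr_2^2\afr_3^2\afr_4^2\afr_5^2\afr_6,\ \bfr\afr_6,\ \rfr\afr_4),
  \end{equation*}
  where only ideals with $\N\afr_i \le \lambda_0B$ contribute.

  Summing over $\afr_6$ and over the generators $t$ of $\bfr\afr_6$ is the same
  as summing over all nonzero $t \in \bfr$. Since $\N\afr_6=|t|_\infty/\N\bfr$,
  the height condition becomes $h(x,t)\N\afr_3^2 \le T$. Hence the sum over
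  $\afr_3$ and $\afr_6$ equals
  \begin{equation*}
    \theta(\afr_1)\,\N(\afr_2\afr_4\afr_5)\frac{T}{\N\bfr}\Psi(\bfr,T)
    =\frac{B}{\N\mfr}\cdot\frac{\theta(\afr_1)}{\N(\afr_1\afr_2\afr_4\afr_5)}\,
    \lambda(\rfr\afr_4)^{\pm1}\Psi(\bfr,T).\qedhere
  \end{equation*}
\end{proof}

\section{The remaining summations}\label{sec:remaining}

We show that $\Psi$ is close to a constant multiple of an indicator function.
This reduces $M^\pm$ to the volume of a polytope. Let
$\kappa \coloneqq 1/(16d)$.

\subsection{Summation over \texorpdfstring{$t$ and $\afr_3$}{t and a3}}

For $s \in \{1,1-\kappa\}$ and $t \in K_\infty^\times$, let
\begin{equation*}
  J_s(t) \coloneqq \int_{K_\infty}h(x,t)^{-s}\dd x.
\end{equation*}
This is finite because $h_v(x,t)$ grows like $|x|_v^2$ for fixed $t$.

\begin{lemma}\label{lem:riemann}
  For $s \in \{1,1-\kappa\}$ and every fractional ideal $\bfr$,
  \begin{equation*}
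    \N\bfr\sum_{0 \ne t \in \bfr}J_s(t)=
    \begin{cases}
      \int_{K_\infty}J_s(t)\dd t+O(\N\bfr^{\kappa}), & \N\bfr \le 1,\\
      O(\N\bfr^{-\kappa}), & \N\bfr>1.
    \end{cases}
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $J=J_s$ and $Q=\{u \in K_\infty : \|u-1\| \le 1/2\}$. The dilation
  $(x,t) \mapsto (ux,ut)$ multiplies each entry of the maximum in
  \eqref{eq:h_v} by $|u|_v^3$, $|u|_v^2$ or $1$. Hence
  \begin{equation*}
    |\log J(ut)-\log J(t)| \ll \sum_{v \mid \infty}\bigl|\log|u_v|_v\bigr|
    \qquad (u,t \in K_\infty^\times).
  \end{equation*}
  So for $y \in K_\infty^\times$, the function $u \mapsto J(yu)$ on $Q$ is
  $O(J(y))$ and has Lipschitz constant $O(J(y))$. Put
  $\delta=(\N\bfr/|y|_\infty)^{1/d}$. We claim that
  \begin{equation}\label{eq:riemann}
    R(y) \coloneqq \delta^d\sum_{u \in Q \cap y^{-1}\bfr}J(yu)
    =\int_QJ(yu)\dd u+O(J(y)\min\{1,\delta\}).
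  \end{equation}
  Indeed, apply Lemma~\ref{lem:lattice} to $y^{-1}\bfr$. If $\delta>2$, then
  $R(y)=0$ and the claim is trivial. If $\delta \le 2$, attach to each lattice
  point its translate of the fundamental domain. The lattice points within
  distance $C\delta$ of the boundary of $Q$ have tiles of total volume
  $O(\delta)$. Every other lattice point lies, together with its tile, either
  outside $Q$ or inside $Q$, and in the latter case $J(yu)$ varies on them by
  $O(\delta J(y))$. This proves \eqref{eq:riemann}.

  Now integrate over $y$. With $c_Q=\int_Q|u|_\infty^{-1}\dd u$, we have
  \begin{equation*}
    \int_{K_\infty}R(y)\dd y
    =\N\bfr\sum_{0 \ne t \in \bfr}J(t)\int_{t/y \in Q}\frac{\dd y}{|y|_\infty}
    =c_Q\,\N\bfr\sum_{0 \ne t \in \bfr}J(t),
  \end{equation*}
  while the main term of \eqref{eq:riemann} integrates to
  $c_Q\int J(t)\dd t$. Since
  $\min\{1,\delta\} \le \delta^{d\kappa}=\N\bfr^\kappa|y|_\infty^{-\kappa}$,
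  the error term integrates to $O(\N\bfr^\kappa)$ by
  Lemma~\ref{lem:convergence}. This gives the first case. Finally,
  $R(y) \ll J(y)$ always, and $R(y)=0$ for $\delta>2$. Hence
  $R(y) \ll J(y)\N\bfr^{-\kappa}|y|_\infty^{\kappa}$, and
  Lemma~\ref{lem:convergence} gives the second case.
\end{proof}

\begin{lemma}\label{lem:Psi}
  For every fractional ideal $\bfr$ and $T>0$,
  \begin{equation*}
    \Psi(\bfr,T)=\frac{\rho_K\tau_\infty}{2}\,
    \mathbf{1}_{\{T \ge 1,\ \N\bfr \le 1\}}
    +O\bigl(\mathrm{e}^{-\kappa|\log T|}+\mathrm{e}^{-\kappa|\log\N\bfr|}\bigr).
  \end{equation*}
\end{lemma}

\begin{proof}
  If $T<1$, then $\Psi(\bfr,T)=0$ because $h \ge 1$. Let $T \ge 1$. For all
  $z>0$, we have
  \begin{equation*}
    \sum_{\N\afr_3^2 \le z}\N\afr_3=\frac{\rho_K}{2}z+O(z^{1-\kappa});
  \end{equation*}
  this follows from \eqref{eq:weber} by partial summation if $z \ge 1$, and it
  is trivial if $z<1$. Taking $z=T/h(x,t)$ and integrating over $x$ gives
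  \begin{equation*}
    \Psi(\bfr,T)=\frac{\rho_K}{2}\N\bfr\sum_{0 \ne t \in \bfr}J_1(t)
    +O\Bigl(T^{-\kappa}\N\bfr\sum_{0 \ne t \in \bfr}J_{1-\kappa}(t)\Bigr).
  \end{equation*}
  Apply Lemma~\ref{lem:riemann} to both sums, and note that
  $\int J_1(t)\dd t=\tau_\infty$.
\end{proof}

\subsection{Completion of the proof}

Let
\begin{equation*}
  P \coloneqq \{(u_1,u_2,u_4,u_5) \in \RR_{\ge 0}^4 :
  u_2+2u_4 \le u_1+u_5,\ 2u_1+u_2+3u_5 \le 1\} \subset [0,1]^4.
\end{equation*}
By homogeneity, $4!\vol(P)$ is the integral of $\mathrm{e}^{-2u_1-u_2-3u_5}$
over the cone obtained by dropping the last inequality. Write
$w=u_1+u_5=u_2+2u_4+u_6$ with $u_6 \ge 0$, eliminate $u_5$, and integrate over
$u_1 \in [0,w]$. We obtain
\begin{equation}\label{eq:vol_P}
  \vol(P)=\frac1{4!}\int_{\RR_{\ge0}^3}
  \mathrm{e}^{-u_2}(\mathrm{e}^{-2w}-\mathrm{e}^{-3w})\dd u_2\dd u_4\dd u_6
  =\frac1{24}\Bigl(\frac1{24}-\frac1{72}\Bigr)=\frac1{864}.
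\end{equation}

\begin{lemma}\label{lem:M}
  If $g(\mfr,\tfr,\rfr) \ne 0$ and $B \ge 3$, then
  \begin{equation*}
    M^\pm(\mfr,\tfr,\rfr)=\frac{\rho_K^4\rho_{K'}\tau_\infty}{1728}(\log B)^4
    +O(\N\mfr^{1/8}(\log B)^3).
  \end{equation*}
\end{lemma}

\begin{proof}
  Put $u_i=\log\N\afr_i$ and
  \begin{equation*}
    \ell_1=\log B-2u_1-u_2-3u_5,\qquad \ell_2=u_1+u_5-u_2-2u_4.
  \end{equation*}
  By \eqref{eq:b_T} and \eqref{eq:support}, the numbers $\log T$ and
  $-\log\N\bfr$ differ from $\ell_1$ and $\ell_2$, respectively, by at most
  $A=\log(\lambda_0\N\mfr^2)$. Replacing them by $\ell_1$ and $\ell_2$ in
  Lemma~\ref{lem:Psi} costs a factor $\mathrm{e}^{\kappa A} \ll \N\mfr^{1/8}$
  in the error term. It changes the indicator function only if some
  $|\ell_i| \le A$, and then
  $1 \le \mathrm{e}^{\kappa A}\mathrm{e}^{-\kappa|\ell_i|}$. Moreover,
  $\lambda(\rfr\afr_4)^{\pm1}=1+O(\mathrm{e}^{-u_4/d})$ and $\Psi \ll 1$.
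  Therefore,
  \begin{equation}\label{eq:summand}
    \lambda(\rfr\afr_4)^{\pm1}\Psi(\bfr,T)
    =\frac{\rho_K\tau_\infty}{2}\mathbf{1}_{\{\ell_1,\ell_2 \ge 0\}}
    +O\bigl(\N\mfr^{1/8}(\mathrm{e}^{-\kappa|\ell_1|}
    +\mathrm{e}^{-\kappa|\ell_2|}+\mathrm{e}^{-u_4/d})\bigr).
  \end{equation}

  We must integrate the right-hand side over $[0,\log(\lambda_0B)]^4$ against
  $\nu_1 \times \nu_2 \times \nu_4 \times \nu_5$. Here, each ideal $\afr$
  contributes to $\nu_i$ a point mass at $\log\N\afr$, of size
  $\theta(\afr)/\N\afr$ if $i=1$ and $1/\N\afr$ otherwise. By \eqref{eq:weber}
  for $K'$ and $K$ and partial summation,
  \begin{equation}\label{eq:nu}
    \nu_i(I)=\rho_i\vol(I)+O(1)
  \end{equation}
  for all bounded intervals $I \subset \RR_{\ge0}$, where $\rho_1=\rho_{K'}$
  and $\rho_2=\rho_4=\rho_5=\rho_K$.

  In particular, unit intervals have bounded mass. So each of the three
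  exponentials in \eqref{eq:summand} has a bounded integral with respect to one
  variable ($u_2$, $u_2$ and $u_4$, respectively). The other three variables
  contribute $O((\log B)^3)$.

  The indicator function is that of the convex set $(\log B)P$. A line parallel
  to a coordinate axis meets this set in an interval. By \eqref{eq:nu}, we may
  thus replace the $\nu_i$ by $\rho_i\dd u_i$ one after another, with an error
  $O((\log B)^3)$ each time. This leaves
  $\frac12\rho_K\tau_\infty\cdot\rho_{K'}\rho_K^3\vol(P)(\log B)^4$, and we
  insert \eqref{eq:vol_P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:ideals} and Lemmas~\ref{lem:M} and~\ref{lem:g}, both
  $V^+(B)$ and $V^-(B)$ are $cB(\log B)^4+O(B(\log B)^3)$, where
  \begin{equation}\label{eq:c}
    c=\frac{1}{1728}\cdot\frac{\rho_K^4\rho_{K'}}{|\Delta_K|}
    \prod_{v \mid \infty}\tau_v
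    \prod_\p\Bigl(1-\frac1{\N\p}\Bigr)^5
    \Bigl(1-\frac{\chi(\p)}{\N\p}\Bigr)\tau_\p.
  \end{equation}
  By Proposition~\ref{prop:tiling}, so is $N_{U,H}(B)$. In
  Section~\ref{sec:constant}, we show that $c$ is Peyre's constant and that
  $c=c_{S,H}$.
\end{proof}

\section{The leading constant}\label{sec:constant}

\subsection{The expected constant}

The surface $\tS$ is rational over $K$, so it satisfies weak approximation.
With $\Lambda=\Pic(\tS_\Kbar)$ and $r$ the rank of $\Pic(\tS)$, the constant in
\cite[Formule empirique~5.1]{Pey03} is therefore
\begin{equation}\label{eq:peyre}
  \alpha(\tS)\beta(\tS)\cdot\lim_{s \to 1}(s-1)^rL(s,\Lambda)\cdot
  \frac{1}{|\Delta_K|}\prod_{v \mid \infty}\omega_{H,v}(\tS(K_v))
  \prod_\p\frac{\omega_{H,\p}(\tS(K_\p))}{L_\p(1,\Lambda)}.
\end{equation}
Here, $\beta(\tS)=|H^1(K,\Lambda)|$, the $\omega_{H,v}$ are the local Tamagawa
measures, and $\alpha(\tS)$ is the volume of the slice
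$\langle -K_\tS,u\rangle=1$ of the dual of the effective cone. The measure on
this slice is the quotient by $\mathrm{d}\langle -K_\tS,u\rangle$ of the
Lebesgue measure for which $\Pic(\tS)^\vee$ has covolume $1$.

\begin{lemma}
  We have $r=5$, and \eqref{eq:peyre} equals \eqref{eq:c}.
\end{lemma}

\begin{proof}
  The complement of $U$ in $\tS_\Kbar$ consists of the strict transforms
  $E_1',E_1'',E_4$ of the lines, which are $(-1)$-curves, and the four
  exceptional $(-2)$-curves $E_2,E_3,E_5,E_6$. For type $\type$, they can be
  numbered so that $E_5,E_3,E_2,E_4,E_6$ form a chain, $E_1'$ and $E_1''$ each
  meet $E_5$ once, and there are no other intersections
  \cite[Proposition~6.1]{CT88}. The only symmetry of this configuration swaps
  $E_1'$ and $E_1''$. So these two come from the lines conjugate over $K'$, and
  the other five curves are defined over $K$. Let $E_1=E_1'+E_1''$.

  Since $U \cong \mathbb{A}^1 \times \GG_m$, the seven curves generate
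  $\Lambda$, with the single relation given by the divisor of $t$. Numerical
  and linear equivalence coincide on $\tS_\Kbar$, and intersecting with the
  seven curves shows that
  \begin{equation*}
    E_6 \sim E_1+E_5-E_2-2E_4,\qquad -K_\tS \sim 2E_1+E_2+2E_3+3E_5.
  \end{equation*}
  Thus $E_1',E_1'',E_2,\dots,E_5$ form a basis of $\Lambda$ that is permuted by
  the Galois group, and $E_1,\dots,E_5$ form a basis of $\Pic(\tS)$. It follows
  that $r=5$, $\beta(\tS)=1$ and $L(s,\Lambda)=\zeta_K(s)^4\zeta_{K'}(s)$. This
  accounts for $\rho_K^4\rho_{K'}$ and for the convergence factors in
  \eqref{eq:c}.

  On a split weak del Pezzo surface of degree at most $7$, the negative curves
  generate the effective cone \cite[Theorem~3.10]{DJT08}. Averaging over the
  Galois action, we see that $E_1,\dots,E_6$ generate the effective cone of
  $\tS$. In the coordinates $u_i=\langle E_i,u\rangle$, the slice is given by
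  \begin{equation*}
    u_1,\dots,u_5 \ge 0,\qquad u_2+2u_4 \le u_1+u_5,\qquad 2u_1+u_2+2u_3+3u_5=1.
  \end{equation*}
  Eliminating $u_3$ yields $\alpha(\tS)=\frac12\vol(P)=\frac1{1728}$.

  Finally, the Jacobian determinant of \eqref{eq:surface} with respect to
  $x_0,x_2$ is $x_3x_4$, which equals $t$ on our chart. So adjunction
  identifies the section $x_4$ of $\OO_S(1)$ with the anticanonical section
  dual to $\pm\,\mathrm{d}x \wedge \mathrm{d}t/t$. Its $v$-adic norm is
  $H_v(x,t)^{-1}$. Hence $\omega_{H,v}$ restricts to
  $\mathrm{d}x\dd t/(|t|_vH_v(x,t))$ on $U(K_v)$, whose complement has measure
  zero. We conclude that $\omega_{H,v}(\tS(K_v))=\tau_v$.
\end{proof}

\subsection{Local densities}

Mertens' theorem for number fields \cite[Theorem~2]{Ros99} states that
$\prod_{\N\p \le z}(1-\N\p^{-1})^{-1} \sim \mathrm{e}^\gamma\rho_K\log z$,
where $\gamma$ is Euler's constant. Applied to $K$ and $K'$, it shows that
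$\prod_\p(1-\chi(\p)/\N\p)$, ordered by norm, converges to $\rho_K/\rho_{K'}$.
The equality $c=c_{S,H}$ therefore follows from the next two lemmas.

\begin{lemma}
  For $v \mid \infty$, we have $\tau_v=\omega_v(S)$.
\end{lemma}

\begin{proof}
  The substitution $(y_5,y_6,y_7)=(y,ty,xy)$ has Jacobian $|y|_v^2$ and turns
  \eqref{eq:N_v} into $|y|_v^3h_v(x,t) \le 1$. The ball $\{|y|_v \le R\}$ has
  measure $b_vR$, with $b_v=2$ for real $v$ and $b_v=2\pi$ for complex $v$.
  Integrating over $y$, we find that the set \eqref{eq:N_v} has measure
  $b_v\tau_v/3$. This is its Lebesgue volume if $v$ is real, and $8$ times its
  Lebesgue volume if $v$ is complex.
\end{proof}

\begin{lemma}
  For a prime ideal $\p$ of norm $q$, we have
  $\tau_\p=1+(5+r_a(\p))q^{-1}+q^{-2}$.
\end{lemma}

\begin{proof}
  By \eqref{eq:tau_F} and \eqref{eq:sublevel},
  \begin{equation*}
    \tau_\p=\Bigl(1-\frac1q\Bigr)^2\sum_{m \ge |n|}\frac{\mu_\p(m+2n)}{q^{m+n}}
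    =\Bigl(1-\frac1q\Bigr)\sum_{j \in \ZZ}
    \frac{\mu_\p(j)}{q^{\max\{0,\ceil{2j/3}\}}}.
  \end{equation*}
  For the second step, put $j=m+2n$ and sum over $i=m+n$, noting that
  $m \ge |n|$ is equivalent to $i \ge \max\{0,2j/3\}$. For $j=0,\dots,5$, the
  number $\ceil{2j/3}-\floor{j/2}$ takes the values $0,1,1,1,1,2$, and it grows
  by $1$ when $j$ grows by $6$. So \eqref{eq:mu} gives
  \begin{equation*}
    \tau_\p=1+\frac{4+w}{q}+\frac1{q^2},\qquad
    w \coloneqq (q-1)\sum_{k \ge 1}\mu_\p(-k).
  \end{equation*}
  We must show that $w=1+r_a(\p)$. Let $e=\floor{v_\p(a)/2}$. For
  $1 \le k \le v_\p(a)$, we have $\mu_\p(-k)=q^{-\ceil{k/2}}$, so the terms
  with $k \le 2e$ contribute $2-2q^{-e}$ to $w$.

  If $v_\p(a)=2e+1$, the term $k=2e+1$ contributes $(q-1)q^{-e-1}$, and the
  later ones vanish. Hence $w=2-q^{-e}(1+q^{-1})$, as required.

  If $v_\p(a)=2e$, the substitution $y=\pi_\p^ez$ gives
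  $\mu_\p(-2e-l)=\eta_\p(l)q^{-e-l}$ for $l \ge 1$. Hence
  \begin{equation*}
    w=2-2q^{-e}+q^{-e}\Bigl(1-\frac1q\Bigr)\sum_{k \ge 0}\frac{\eta_\p(k+1)}{q^k}.
  \end{equation*}
  For $l>v_\p(4)$, the number $\eta_\p(l)$ does not depend on $l$. Indeed, by
  Hensel's lemma it vanishes unless $a/\pi_\p^{2e}=z_0^2$ for some
  $z_0 \in \OO_\p^\times$. In that case, the square roots modulo $\p^l$ are the
  $2q^{v_\p(2)}$ classes with $z \equiv \pm z_0 \pmod{\p^{l-v_\p(2)}}$. Summing
  the geometric series over $k \ge v_\p(4)$, we obtain $w=2-q^{-e}(2-s_a(\p))$,
  as required.
\end{proof}

\end{document}
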